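\documentclass[11pt,a4paper]{article}

\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{natbib}
\usepackage{float}
\usepackage{microtype}
\usepackage[a4paper,top=2.5cm,bottom=2.5cm,left=3cm,right=3cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\hi}{\overline{m}}
\newcommand{\lo}{\underline{m}}
\newcommand{\Hi}{\overline{M}}
\newcommand{\Lo}{\underline{M}}
\newcommand{\QUAD}{\mathrm{QUAD}}
\newcommand{\VN}{\mathrm{VN}}
\newcommand{\ZN}{\mathrm{ZN}}
\newcommand{\NASH}{\mathrm{NASH}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Marginal Incentives in Core-Selecting Auctions}
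\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Core-selecting auctions sell packages of items at prices that no coalition can block.
They are not truthful, so a winner's price may depend on her own bid.
Abhishek and Hajek (2012) conjectured that under the quadratic rule, which picks the core prices closest to the Vickrey prices, a price never rises faster than the bid.
They also showed that with $w$ winners every core-selecting rule has a worst-case rate of at least $1-1/w$.

We show that the conjecture holds for at most five winners and fails for every larger number.
The worst-case rate of the quadratic rule is $\tfrac12\sqrt{w-1}$, up to an error that vanishes as $w$ grows.
For its minimum-revenue variant, which is used in spectrum auctions, the rate is $\tfrac14(1+\sqrt w)$ up to a vanishing error, and it exceeds $1$ exactly when $w\ge10$.

The bound $1-1/w$ is attained by a bidder-optimal rule: maximize the product of the winners' discounts over the core.
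Under this rule, raising a bid also never lowers the price.

These results hold for single-minded bidders, and for general bidders who raise all their bids equally.
If a bidder with two bids raises only one of them, every minimum-revenue rule has a worst-case rate of at least $w^{(1/2-o(1))w}$, and this bound is tight.
\end{abstract}

\section{Introduction}\label{sec:intro}

A \emph{package auction} sells several items at once to bidders who bid on bundles.
The items go to the compatible bids with the largest total, and it remains to decide what the winners pay.
The Vickrey prices make truthful bidding dominant, but they can be so low that the losers offered more than the winners pay.
A \emph{core-selecting} rule avoids this by choosing prices that no coalition of the seller and some bidders can improve upon \citep{day2008core}.

The best-known rules stay as close to the Vickrey prices as they can.
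The \emph{quadratic rule} projects the Vickrey prices onto the core.
The \emph{Vickrey-nearest rule} projects them onto the set of core prices with minimum revenue \citep{day2012quadratic}.
The latter has set the prices in many spectrum auctions \citep{ausubel2017practical}.

No core-selecting rule is truthful in general \citep{goeree2016impossibility}.
A bidder who knows little about her rivals will hardly find her best deviation, but she can shade her bid slightly at little risk of losing.
For this reason, \citet{erdil2010new} proposed to compare rules by the \emph{marginal incentive to deviate}, the rate at which a winner's price changes with her own bid.
This rate is $0$ in the Vickrey auction and $1$ in the first-price auction.

A rule designed to resemble the Vickrey auction should at least not be worse than the first-price auction.
\citet{abhishek2012incentive} proved this for both rules above in a class of star-shaped markets with single-minded bidders, and conjectured that it holds for the quadratic rule in general.
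Our first question is theirs:
\begin{quote}
(Q1) \emph{Can a winner's price rise faster than her bid under the standard rules, and if so, how much faster?}
\end{quote}
They also proved that, with $w$ winners, no core-selecting rule keeps the rate below $1-1/w$.
This leads to a design question:
\begin{quote}
(Q2) \emph{Which core-selecting rules have the smallest worst-case marginal incentive?}
\end{quote}

\paragraph{Contribution.}
We answer both questions.
The lower bounds for (Q1) and (Q2) use only single-minded bidders.
The upper bounds allow arbitrary package bids, with the deviating bidder raising all her bids by the same amount.

\textbf{(Q1): The conjecture is false.}
There is an auction with six items in which a winner who bids $20$ pays $19$ under the quadratic rule, and pays $29$ if she bids $29$ (Example~\ref{ex:six}).
The conjecture holds exactly when $w\le5$.
For larger $w$, the worst-case rate is $\tfrac12\sqrt{w-1}-O(w^{-1/2})$, with no error term when $w-1$ is a square (Theorem~\ref{thm:quad}).

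The Vickrey-nearest rule keeps the rate at most $1$ exactly when $w\le9$.
For larger $w$, its rates lie between $\tfrac14(1-\sqrt w)$ and $\tfrac14(1+\sqrt w)$.
Both ends are attained when $w$ is a square, and approached within $O(w^{-1/2})$ otherwise (Theorem~\ref{thm:vn}).

\textbf{(Q2): An optimal rule.}
Call the difference between a winner's bid and her price her \emph{discount}.
The \emph{Nash rule} maximizes the product of the discounts over the core.
It is bidder-optimal, and its rate always lies in $[0,1-1/w]$ (Theorem~\ref{thm:nash}).
It therefore matches the lower bound of Abhishek and Hajek for every $w$.
No minimum-revenue rule does so when $w\ge3$: the best worst-case rate in that class is exactly $1$ (Corollary~\ref{cor:zn}).

\textbf{Raising a single bid.}
Abhishek and Hajek also asked for an extension to general package bids.
There a winner can raise her winning bid and leave her other bids unchanged.
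We show that one bidder with two bids then forces rates of magnitude $w^{(1/2-o(1))w}$, of both signs, under \emph{every} minimum-revenue rule.
The Vickrey-nearest rule matches this bound (Theorem~\ref{thm:single}).

Thus closeness to the Vickrey prices does not ensure small marginal incentives.
A winner's bid moves the Vickrey prices of the other winners, and the projection can pass these movements back to her own price.
Minimizing revenue is a separate source of sensitivity, which no choice of reference point removes.

\section{Related Work}\label{sec:related}

\subsection{Core-Selecting Payment Rules}
\citet{day2007fair} and \citet{day2008core} advocated minimum-revenue core prices, which minimize the sum of the bidders' gains from their best deviations.
\citet{day2012quadratic} selected among these prices by their distance to the Vickrey prices.
\citet{ausubel2020core} compared the equilibria of several rules in a market with two local bidders and one global bidder.
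\citet{bunz2022designing} searched a large family of rules computationally and found some that outperform the Vickrey-nearest rule in equilibrium.
Our analysis concerns the worst case over bid profiles and uses no prior.

\subsection{Marginal Incentives}
\citet{erdil2010new} introduced marginal incentives together with \emph{reference rules}, which project a point that does not depend on the winners' bids.
The work closest to ours is that of \citet{abhishek2012incentive}.
In their star markets, the losing package bids overlap only in the item of the deviating winner.
Our counterexamples let these bids overlap in other items too.
Our upper bounds begin with a step from their proof, which drops the constraint that the deviating winner pays at most her bid.
We know of no earlier bound on the rates of the two standard rules in general markets.

When a single loser bids for all the items, the winners share her bid as in a bankruptcy problem.
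For bankruptcy rules, \citet[Lemma~4.2]{zumer2026bankruptcy} showed that the largest marginal gains of $N$ claimants sum to at least $N-1$.
We use their summation argument to state the lower bound $1-1/w$ separately for each bidder.

\subsection{Non-Decreasing Prices and Overbidding}
\citet{beck2013incentives} showed that minimum-revenue rules can reward overbidding.
\citet{bosshard2018non} called a rule \emph{non-decreasing} if higher bids never lower the bidder's price while the allocation stays the same.
They gave a single-minded example in which the Vickrey-nearest price falls at rate $1/12$.
Theorem~\ref{thm:vn} determines how fast it can fall.
\citet{fritsch2022understanding} gave conditions under which this rule is non-decreasing.
\citet{markakis2019core} showed that some minimum-revenue rules, including the zero-nearest rule, are non-decreasing for single-minded bidders.
Theorem~\ref{thm:single} shows that no minimum-revenue rule keeps this property when one bidder has two bids, even if only winning bids are raised.

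\subsection{Fair Selections from the Core}
Maximizing a product of gains goes back to \citet{nash1950bargaining}, and its first-order condition is the proportional fairness of \citet{kelly1998rate}.
\citet{maniyar2026fair} studied egalitarian core selections, including Nash welfare, with the seller counted as a participant.
Our product is over the winners only, and we study its response to a bid.

\section{Model}\label{sec:model}

For a vector $z$ and a set $S$ of coordinates, write $z(S)=\sum_{j\in S}z_j$.
Let $\one_S$ be the indicator vector of $S$, $\one$ the all-ones vector, $e_j$ a unit vector, and $\|\cdot\|$ the Euclidean norm.

\subsection{The Package Auction and Its Core}
Each bidder places positive bids on finitely many nonempty bundles of items.
She is \emph{single-minded} if she places one bid.
An \emph{allocation} $y$ accepts at most one bid of each bidder, on disjoint bundles, and $b(y)$ is the sum of the accepted bids.
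We consider auctions with a unique allocation $x$ that maximizes this sum.
The bidders served in $x$ are the \emph{winners}; they form a set $W$ of size $w\ge2$.
Winner $j$ has winning bid $b_j$, pays a price $p_j$, and receives the \emph{discount} $\pi_j=b_j-p_j$.
Losers pay nothing.

Let $S(y)$ be the set of winners who receive nothing in $y$.
The seller and the bidders served in $y$ together receive $b(x)-\pi(S(y))$, and could obtain $b(y)$ on their own.
Hence the \emph{core}, in terms of discounts, is
\begin{equation}\label{eq:core}
P=\bigl\{\pi\in\R_+^W:\ \pi(S(y))\le b(x)-b(y)\ \text{ for every allocation }y\bigr\}.
\end{equation}
Removing only $j$ from $x$ gives the constraint $\pi_j\le b_j$, so prices are nonnegative and $P$ is a polytope.
The \emph{Vickrey discount} of $j$ is
\begin{equation}\label{eq:vickrey}
\Delta_j=\min\{b(x)-b(y):j\in S(y)\}=\max\{\pi_j:\pi\in P\}>0,
\end{equation}
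and her \emph{Vickrey price} is $v_j=b_j-\Delta_j$.
Each $\Delta_je_j$ lies in $P$, and so does their average $\Delta/w$.

\subsection{Payment Rules}
A \emph{core-selecting rule} chooses a point $\pi\in P$ in every auction. It is:
\begin{itemize}
\item \emph{bidder-optimal} if no other point of $P$ is at least $\pi$ in every coordinate;
\item \emph{minimum-revenue} if $\pi$ maximizes $\pi(W)$ over $P$.
\end{itemize}
The maximizers of $\pi(W)$ form the \emph{minimum-revenue core}.
We study the following rules.
\begin{itemize}
\item The \emph{quadratic rule} ($\QUAD$) chooses the core prices closest to $v$; equivalently, the point of $P$ closest to $\Delta$.
\item The \emph{Vickrey-nearest rule} ($\VN$) chooses the minimum-revenue core prices closest to $v$.
\item The \emph{zero-nearest rule} ($\ZN$) chooses the minimum-revenue core prices closest to $0$.
\item The \emph{Nash rule} ($\NASH$) maximizes $\prod_{j\in W}\pi_j$ over $P$.
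\end{itemize}

\subsection{Raises and Marginal Incentives}
Fix a winner $i$ and $t\ge0$.
A \emph{uniform raise} adds $t$ to every bid of $i$.
It adds $t$ to the right-hand side of the constraint in \eqref{eq:core} when $i\in S(y)$, and leaves the other constraints unchanged.
A \emph{single raise} adds $t$ only to her winning bid.
It adds $t$ to the right-hand side whenever $y$ does not accept that bid.
The two raises coincide when $i$ is single-minded.

Under either raise, $x$ remains the unique optimal allocation.
We write $P(t)$, $\pi(t)$, $p(t)$, $\Delta(t)$ and $v(t)$ for the quantities after the raise, and keep $b_j$ for the original bids.
By \eqref{eq:vickrey},
\begin{equation}\label{eq:delta-move}
\Delta_i(t)=\Delta_i(0)+t,\qquad 0\le\Delta_j(t)-\Delta_j(0)\le t\quad(j\ne i).
\end{equation}

\begin{definition}[Marginal incentives]\label{def:rate}
The \emph{rate} of a raise by $t>0$ is $(p_i(t)-p_i(0))/t$.
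For a rule $\phi$, let $\hi_w(\phi)$ and $\lo_w(\phi)$ be the supremum and infimum of the rates of uniform raises, over all auctions with $w$ winners.
Define $\Hi_w(\phi)$ and $\Lo_w(\phi)$ in the same way for single raises.
\end{definition}

When the price is piecewise linear in $t$, these are its extreme slopes.
The conjecture of \citet{abhishek2012incentive} states that $\QUAD$ has rate at most $1$ whenever all bidders are single-minded.

\section{Bounds for Classes of Rules}\label{sec:general}

This section shows how to build an auction with a given core, and gives two lower bounds that serve as benchmarks.

\subsection{Auctions with a Prescribed Core}

\begin{lemma}[Realization]\label{lem:realize}
Let $i\in W$, let $\tau>0$, and let $\mathcal F$ be a family of nonempty sets with union $W$.
Give each $S\in\mathcal F$ a bound $f_S>0$ and a speed $\rho_S\in\{0,1\}$, with $\rho_S=1$ whenever $i\in S$.
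There is an auction with winner set $W$ and $|\mathcal F|$ losers in which a single raise of $i$ by $t\in[0,\tau]$ gives
\[
P(t)=\{\pi\in\R^W_+:\pi(S)\le f_S+\rho_St\ \text{ for all }S\in\mathcal F\},
\qquad
\Delta_j(t)=\min_{S\in\mathcal F:\,j\in S}(f_S+\rho_St).
\]
Bidder $i$ has at most two bids, and all others are single-minded.
If $\rho_S=0$ whenever $i\notin S$, then $i$ is single-minded too.
\end{lemma}

\begin{proof}
Fix $\beta>\tau+\max_Sf_S$.
There is one item for each member of $W$, with the same name, and there are two more items $o$ and $o'$.
Each $j\in W$ bids $2\beta$ for $\{j\}$.
For each $S\in\mathcal F$, one further bidder places the following bid.
\begin{center}
\begin{tabular}{lll}
\hline
Case & Bundle & Bid\\
\hline
$i\in S$ & $S\cup\{o,o'\}$ & $2\beta|S|-f_S$\\
$i\notin S$, $\rho_S=0$ & $S\cup\{o\}$ & $2\beta|S|-f_S$\\
$i\notin S$, $\rho_S=1$ & $S\cup\{o,i\}$ & $2\beta|S|-f_S+\beta$\\
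\hline
\end{tabular}
\end{center}
If the third case occurs, $i$ also bids $\beta$ for $\{o'\}$.

Let $x$ give every $j\in W$ her own item.
Let $y_S$ serve the bidder of $S$ and give the members of $W\setminus S$ their own items, except that $i$ receives $o'$ in the third case.
In all three cases $S(y_S)=S$, and after the raise $b(x)-b(y_S)=f_S+\rho_St$.
These are the stated constraints, and they imply $\pi_j<\beta$ for every $j$.

At most one of the further bidders is served, since they all need $o$.
So every other allocation arises from $x$ or some $y_S$ by dropping members of $W$ or by moving $i$ from her own item to $o'$.
Dropping $j$ adds $\pi_j$ to the left-hand side of the constraint and at least $\beta$ to the right-hand side.
Moving $i$ only increases the right-hand side.
Hence all other constraints are redundant, and $x$ is uniquely optimal.
The formula for $\Delta_j(t)$ follows from \eqref{eq:vickrey}.
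\end{proof}

Except in Section~\ref{sec:single}, we take $\rho_S=1$ exactly when $i\in S$, so all bidders are single-minded.

\subsection{Two Lower Bounds}

The last statement of the next lemma is due to \citet{abhishek2012incentive}.
The sum form is the auction counterpart of Lemma~4.2 of \citet{zumer2026bankruptcy}.

\begin{lemma}[All core-selecting rules]\label{lem:lower}
Let $\phi$ be core-selecting.
Suppose that in every single-minded auction with winner set $W$, the raises of each winner $j$ have rate at most $m_j$.
Then $\sum_{j\in W}m_j\ge w-1$.
In particular, $\hi_w(\phi)$ and $\Hi_w(\phi)$ are at least $1-1/w$.
\end{lemma}

\begin{proof}
Let each winner bid $1$ for her own item, and let one loser bid $w-\tfrac12$ for all $w$ items.
The chosen discounts satisfy $\pi(W)\le\tfrac12$.
For $0<t<\tfrac12$, this auction arises by a raise of $t$ from the one in which $j$ bids $1-t$.
There $j$ wins and pays at most $1-t$, so here she pays at most $1-t+m_jt$.
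Letting $t\to\tfrac12$ gives $\pi_j\ge\tfrac12(1-m_j)$.
Summing over $j$ gives $\sum_j(1-m_j)\le1$.
\end{proof}

\begin{lemma}[Minimum-revenue rules]\label{lem:mr}
For $w\ge3$, every minimum-revenue rule $\phi$ has $\hi_w(\phi)\ge1$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:realize} to the sets $\{i,j\}$, $\{i,j'\}$ and the singletons of the other $w-3$ winners, all with bound $1$.
Adding the constraints gives $\pi(W)+\pi_i\le w-1+2t$, and equality can be attained with $\pi_i=0$.
So $\pi_i(t)=0$ throughout the minimum-revenue core, and $i$ pays her bid.
\end{proof}

\section{The Classical Rules}\label{sec:classical}

All raises in this section are uniform.
We first reduce each of the three projection rules to a projection onto a fixed convex set.
The geometry of projections then gives upper bounds on the rates, and Lemma~\ref{lem:realize} gives auctions that match them.

\subsection{Projection onto a Fixed Set}

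In terms of prices, the constraints of \eqref{eq:core} after a uniform raise read
\[
p(S(y))\ge\sum_{j\in S(y)}b_j-b(x)+b(y),
\]
which does not involve $t$.
Let $K\subseteq\R^W_+$ be the set of price vectors that satisfy these constraints and $p_j\le b_j$ for all $j\ne i$.
The core prices after the raise are the points of $K$ with $p_i\le b_i+t$.
Let $K^*$ be the set of minimizers of $p(W)$ over $K$.
Both sets are nonempty, closed, convex, and independent of $t$.

The following step was used for star markets by \citet{abhishek2012incentive}.

\begin{lemma}[Dropping the cap]\label{lem:cap}
Let $q(t)$ be the projection of $v(t)$ onto $K$ for $\QUAD$, of $v(t)$ onto $K^*$ for $\VN$, and of $0$ onto $K^*$ for $\ZN$.
Then
\[
p_i(t)=\min\{b_i+t,\ q_i(t)\}.
\]
Consequently, the rate of the raise lies between $1$ and $(q_i(t)-q_i(0))/t$.
\end{lemma}

\begin{proof}
The point $q(t)$ is the unique optimum over $K$ of the rule's objective, which is either distance, or revenue followed by distance.
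If $q_i(t)\le b_i+t$, then $q(t)$ is a vector of core prices, so $p(t)=q(t)$.
Otherwise $p(t)\ne q(t)$.
If in addition $p_i(t)<b_i+t$, a small step from $p(t)$ towards $q(t)$ stays in the core and, by convexity, strictly improves the objective.
This is impossible, so $p_i(t)=b_i+t$.
Finally, the increment of a minimum of two functions lies between their increments.
\end{proof}

For $\ZN$ the point $q(t)$ is constant.
This is the idea behind the reference rules of \citet{erdil2010new} and the monotonicity result of \citet{markakis2019core}.
Together with Lemma~\ref{lem:mr}, it gives the following.

\begin{corollary}[The best minimum-revenue rule]\label{cor:zn}
The rates of $\ZN$ lie in $[0,1]$.
For $w\ge3$, the smallest value of $\hi_w$ among minimum-revenue rules is $1$.
\end{corollary}

For the other two rules, put $u=q(t)-q(0)$ and $d=v(t)-v(0)$.
By \eqref{eq:delta-move},
\begin{equation}\label{eq:d}
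d_i=0,\qquad -t\le d_j\le0\quad(j\ne i).
\end{equation}
Recall that $q$ is the projection of $v$ onto a closed convex set exactly when $q$ is in the set and $\langle v-q,q'-q\rangle\le0$ for all $q'$ in the set.
Applying this at $0$ and at $t$ and adding gives the standard inequality
\begin{equation}\label{eq:firm}
\|u\|^2\le\langle u,d\rangle,
\qquad\text{equivalently}\qquad
\|u-\tfrac12d\|\le\tfrac12\|d\|.
\end{equation}

\subsection{The Quadratic Rule}

\begin{example}[Six winners]\label{ex:six}
The items are $i$ and $1,\dots,5$, the latter taken cyclically.
Six bidders each bid $20$ for a different item.
For each $j\in\{1,\dots,5\}$, one bidder bids $34$ for $\{i,j\}$ and another bids $51$ for $\{i,j,j+1\}$.
The six single-item bidders win.
Core prices lie between $0$ and the bids, and satisfy
\[
p_i+p_j\ge34,\qquad p_i+p_j+p_{j+1}\ge51 .
\]
The table shows the effect of raising the bid for item $i$ to $29$.
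\begin{center}
\begin{tabular}{ccccc}
\hline
Bid for $i$ & $v_i$ & $v_j$ & $p_i$ & $p_j$\\
\hline
$20$ & $14$ & $14$ & $19$ & $16$\\
$29$ & $14$ & $5$ & $29$ & $11$\\
\hline
\end{tabular}
\end{center}
In both rows $p$ is in the core and the five constraints with bound $51$ are tight.
Their normals sum to $(5,2,2,2,2,2)$, and $p-v$ is a positive multiple of this vector.
So $p$ is the outcome of $\QUAD$.
The bid rises by $9$ and the price by $10$.
\end{example}

\begin{lemma}[A family of auctions for $\QUAD$]\label{lem:quad-family}
Let $n=w-1$ and $2\le k\le n-1$.
There is a single-minded auction with $w$ winners in which a raise has rate $kn/(k^2+n)$ under $\QUAD$.
\end{lemma}

\begin{proof}
Let $W=\{i\}\cup\mathbb Z_n$, and let $T_c=\{i\}\cup\{c,c+1,\dots,c+k-1\}$ for $c\in\mathbb Z_n$.
Apply Lemma~\ref{lem:realize} to the pairs $\{i,j\}$, with bound $n+1$, and the sets $T_c$, with bound $F=1+k(n+1-k)$.
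Since $F-(n+1)=(k-1)(n-k)\ge0$, every winner has Vickrey discount $n+1+t$.

The vector $a=\sum_c\one_{T_c}$ equals $n$ at $i$ and $k$ elsewhere.
Define
\[
\pi(t)=\Delta(t)-\lambda a,\qquad \lambda=1+\frac{kt}{k^2+n}.
\]
Its sum over each $T_c$ is $(k+1)(n+1+t)-\lambda(k^2+n)=F+t$, so these constraints are tight.
At $t=0$ we have $\pi_i=1$ and $\pi_j=n+1-k>0$, and the pair constraints are slack because $k\ge2$.
Thus $\pi(t)\in P(t)$ for small $t$.

Every $\pi'\in P(t)$ satisfies $\langle a,\pi'-\pi(t)\rangle\le0$, so $\pi(t)$ is the projection of $\Delta(t)$.
The price of $i$ is $v_i+n\lambda$, which grows at rate $kn/(k^2+n)$.
\end{proof}

\begin{theorem}[Marginal incentives of the quadratic rule]\label{thm:quad}
For every $w\ge2$,
\[
\hi_w(\QUAD)\le\max\bigl\{1,\tfrac12\sqrt{w-1}\bigr\}.
\]
For $w\ge6$, single-minded auctions give
\[
\hi_w(\QUAD)\ge\frac{\sqrt{w-1}}2-\frac1{8\sqrt{w-1}}>1,
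\]
and they attain the upper bound when $w-1$ is a square.
Hence the conjecture of Abhishek and Hajek holds for $w$ winners if and only if $w\le5$.
\end{theorem}

\begin{proof}
\emph{Upper bound.}
By \eqref{eq:d} and \eqref{eq:firm},
\[
|u_i|=|u_i-\tfrac12d_i|\le\tfrac12\|d\|\le\tfrac12t\sqrt{w-1}.
\]
The bound follows from Lemma~\ref{lem:cap}, and it equals $1$ for $w\le5$.

\emph{Lower bound.}
Let $n=w-1\ge5$, and apply Lemma~\ref{lem:quad-family} with $k$ the integer closest to $\sqrt n$.
Then
\[
\frac{\sqrt n}2-\frac{kn}{k^2+n}=\frac{\sqrt n\,(k-\sqrt n)^2}{2(k^2+n)}\le\frac1{8\sqrt n},
\]
and the difference is zero when $n$ is a square.
The resulting bound exceeds $1$ because $4n-1>8\sqrt n$ for $n\ge5$.
\end{proof}

\subsection{The Vickrey-Nearest Rule}

On $K^*$ the revenue is constant, so the prices can move only in directions that sum to zero.
This roughly halves the worst-case rate.
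The next lemma uses two groups of winners to produce such a direction.

\begin{lemma}[A family of auctions for $\VN$]\label{lem:vn-family}
Let $n=w-1$ and $2\le k\le n-2$, with $k\equiv n\pmod2$.
There are single-minded auctions with $w$ winners in which a raise under $\VN$ has rate, respectively,
\[
\frac{k(n+k)}{2(k^2+n)}\qquad\text{and}\qquad-\frac{k(n-k)}{2(k^2+n)}.
\]
\end{lemma}

\begin{proof}
Let $W$ consist of $i$, a group $G=\mathbb Z_g$ of size $g=(n+k)/2$, and a group $H$ of size $h=(n-k)/2$.
Thus $h\ge1$ and $g=k+h\ge3$.
Let $T_c=\{i\}\cup\{c,\dots,c+k-1\}$ for $c\in G$, and define
\[
a=\sum_{c\in G}\one_{T_c}=ge_i+k\one_G,
\qquad
z=ke_i-\one_G+\one_H .
\]
The vector $z$ sums to zero over $W$ and over every $T_c$, and $\|z\|^2=k^2+n$.

\emph{The auction.}
Let $D$ be either $G$ or $H$, and put $\delta=(g+3)\one+k\one_G$.
Apply Lemma~\ref{lem:realize} to the following sets:
\begin{itemize}
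\item $\{i,j\}$ for $j\in D$, and $\{j\}$ for $j\in W\setminus D$, each with bound $\delta_j$;
\item $T_c$ for $c\in G$, with bound $F=1+k(g+1)$;
\item $W$, with bound $R=1+n(g+1)$.
\end{itemize}
We have $R\ge F\ge g+k+3$, since $(k-1)g\ge2$.
Also $\delta_i\le\delta_j$ for all $j$.
Therefore
\[
\Delta(t)=\delta+te_i+t\one_D .
\]

\emph{Feasibility.}
Let $\pi^0$ equal $1$ at $i$ and $g+1$ elsewhere, and define
\[
\pi(t)=\pi^0+te_i+t\gamma z,\qquad\gamma=\frac{\langle z,\one_D\rangle}{\|z\|^2}.
\]
The constraints of the sets $T_c$ and $W$ are tight for every $t$.
At $t=0$, all coordinates are positive, and the other constraints are slack because their left-hand sides are at most $g+2$.
So for small $t$, the point $\pi(t)$ lies in $P(t)$.
Since the constraint of $W$ is tight, it lies in the minimum-revenue core.

\emph{Optimality.}
We have
\[
\Delta(t)-\pi(t)=a+2\cdot\one+t(\one_D-\gamma z).
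\]
The vectors that are constant on $G$ and on $H$ form a three-dimensional space.
Its subspace orthogonal to $z$ is spanned by $a$ and $\one$, and contains $\one_D-\gamma z$.
Hence $\Delta(t)-\pi(t)=\lambda a+\mu\one$, with $\lambda>0$ for small $t$.
Every $\pi'$ in the minimum-revenue core satisfies $\langle a,\pi'-\pi(t)\rangle\le0$ and $\langle\one,\pi'-\pi(t)\rangle=0$.
So $\pi(t)$ is the outcome of $\VN$.

\emph{Rate.}
The discount of $i$ grows at rate $1+\gamma k$, so her price grows at rate $-\gamma k$.
This equals $kg/(k^2+n)$ for $D=G$, and $-kh/(k^2+n)$ for $D=H$.
\end{proof}

\begin{theorem}[Marginal incentives of the Vickrey-nearest rule]\label{thm:vn}
For every $w\ge2$,
\[
\hi_w(\VN)\le\max\Bigl\{1,\frac{1+\sqrt w}4\Bigr\},
\qquad
\lo_w(\VN)\ge\frac{1-\sqrt w}4 .
\]
For $w\ge10$, single-minded auctions give
\[
\hi_w(\VN)\ge\frac{1+\sqrt w}4-\frac1{8\sqrt w}>1,
\qquad
\lo_w(\VN)\le\frac{1-\sqrt w}4+\frac1{4(\sqrt w-1)},
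\]
and they attain the first two bounds when $w$ is a square.
Hence $\hi_w(\VN)\le1$ if and only if $w\le9$.
\end{theorem}

\begin{proof}
\emph{The general bounds.}
By \eqref{eq:d}, $d=-t\xi$ with $\xi\in[0,1]^W$ and $\xi_i=0$.
Let $\theta=\xi(W)/w$ and $d^\circ=d+t\theta\one$.
Then $d^\circ$ sums to zero, $d^\circ_i=t\theta$, and
\[
\|d^\circ\|^2=t^2\bigl(\|\xi\|^2-w\theta^2\bigr)\le t^2w\theta(1-\theta).
\]
Both $q(0)$ and $q(t)$ lie in $K^*$, so $u$ sums to zero and $\langle u,d\rangle=\langle u,d^\circ\rangle$.
Thus \eqref{eq:firm} also holds with $d^\circ$ in place of $d$.

The vector $u-\tfrac12d^\circ$ sums to zero.
Its $i$th coordinate is therefore its inner product with $e_i-\one/w$, a vector of norm $\sqrt{1-1/w}$.
This gives
\[
\Bigl|\frac{u_i}t-\frac\theta2\Bigr|\le\frac12\sqrt{(w-1)\theta(1-\theta)} .
\]
Since $(2\theta-1)^2+4\theta(1-\theta)=1$, the Cauchy--Schwarz inequality yields
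\[
\Bigl|\frac{u_i}t-\frac14\Bigr|
\le\frac14\Bigl(|2\theta-1|+\sqrt{w-1}\cdot2\sqrt{\theta(1-\theta)}\Bigr)
\le\frac{\sqrt w}4 .
\]
Both general bounds follow from Lemma~\ref{lem:cap}.

\emph{Large positive rates.}
Let $r=\sqrt w\ge\sqrt{10}$ and $n=r^2-1$.
Choose an integer $k\in[r,r+2]$ with $k\equiv n\pmod2$.
Then $2\le k\le n-2$, so Lemma~\ref{lem:vn-family} applies, and
\[
\frac{1+r}4-\frac{k(n+k)}{2(k^2+n)}
=\frac{(r-1)(k-r-1)^2}{4(k^2+n)}
\le\frac{r-1}{4(2r^2-1)}\le\frac1{8r}.
\]
The resulting bound exceeds $1$ exactly when $2r^2-6r-1>0$, which holds for $r\ge\sqrt{10}$.

\emph{Large negative rates.}
Choose instead $k\in[r-2,r]$ of the same parity.
Again $2\le k\le n-2$, and
\[
\frac{r-1}4-\frac{k(n-k)}{2(k^2+n)}
=\frac{(r+1)(k-r+1)^2}{4(k^2+n)}
\le\frac{r+1}{4n}=\frac1{4(r-1)} .
\]
When $r$ is an integer, $k=r+1$ and $k=r-1$ have the required parity and make the two differences zero.
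\end{proof}

For example, $w=10$ and $k=5$ give the rate $35/34$.

\section{The Nash Rule}\label{sec:nash}

The rate $1-1/w$ is easy to attain if the winners may be overcharged.
The \emph{equal-share rule} $\pi=\Delta/w$ is core-selecting, and by \eqref{eq:delta-move} every raise of either kind has rate exactly $1-1/w$.
However, this rule departs from the Vickrey prices even when they are in the core.
This section shows that the same worst-case rate is compatible with bidder-optimality.

We treat a weighted version of the Nash rule.
Give every bidder a fixed positive weight, and let $\alpha_j$ be the share of winner $j$ in the total weight of the winners.
The \emph{weighted Nash rule} maximizes $\sum_{j\in W}\alpha_j\log\pi_j$ over $P$.
Since $P$ contains the positive point $\Delta/w$, the maximizer exists, is positive, and is unique by strict concavity.
It is bidder-optimal because the objective is strictly increasing.

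\begin{theorem}[Marginal incentives of the Nash rule]\label{thm:nash}
Under the weighted Nash rule, every uniform raise of a winner $i$ has rate in $[0,1-\alpha_i]$.
\end{theorem}

\begin{proof}
Let $\pi$ and $\pi'$ be the discounts before and after a raise by $t>0$.
Put $u=\pi'-\pi$ and $s=\alpha_it$.
The price of $i$ rises by $t-u_i$, so we must show that $s\le u_i\le t$.

\emph{First-order conditions.}
Let $L\subseteq\R^W$ be defined by the constraints of \eqref{eq:core} without nonnegativity.
The raise translates $L$ to $L+te_i$.
Since $\pi$ is positive, a small step from $\pi$ towards any $z\in L$ stays in $P$.
Optimality therefore gives $\sum_j\alpha_jz_j/\pi_j\le1$ for all $z\in L$.
The same holds for $\pi'$ and $L+te_i$.
Using the points $\pi'-te_i\in L$ and $\pi+te_i\in L+te_i$, we obtain
\begin{equation}\label{eq:foc}
\sum_j\alpha_j\frac{\pi'_j}{\pi_j}\le1+\frac s{\pi_i},
\qquad
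\sum_j\alpha_j\frac{\pi_j}{\pi'_j}\le1-\frac s{\pi'_i}.
\end{equation}
Adding the two inequalities and subtracting $2$ gives
\begin{equation}\label{eq:sum}
\sum_j\alpha_j\frac{u_j^2}{\pi_j\pi'_j}\le\frac{s\,u_i}{\pi_i\pi'_i}.
\end{equation}

\emph{The rate is at most $1-\alpha_i$.}
The second inequality of \eqref{eq:foc} can be written as $\sum_j\alpha_ju_j/\pi'_j\ge s/\pi'_i>0$.
By the Cauchy--Schwarz inequality, \eqref{eq:foc} and \eqref{eq:sum},
\[
\Bigl(\frac s{\pi'_i}\Bigr)^2
\le\Bigl(\sum_j\alpha_j\frac{u_j^2}{\pi_j\pi'_j}\Bigr)\Bigl(\sum_j\alpha_j\frac{\pi_j}{\pi'_j}\Bigr)
\le\frac{s\,u_i}{\pi_i\pi'_i}\cdot\frac{\pi'_i-s}{\pi'_i}.
\]
Thus $s\pi_i\le u_i(\pi'_i-s)$.
Since $\pi_i+u_i=\pi'_i$, this says $s\pi'_i\le u_i\pi'_i$, so $u_i\ge s$.

\emph{The rate is nonnegative.}
Keeping only the term $j=i$ in \eqref{eq:sum} gives $u_i^2\le tu_i$.
Hence $u_i\le t$.
\end{proof}

\begin{corollary}[Optimality of the Nash rule]\label{cor:nash}
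For every $w\ge2$, the bidder-optimal rule $\NASH$ satisfies
\[
\lo_w(\NASH)\ge0,\qquad\hi_w(\NASH)=1-\tfrac1w=\min_\phi\hi_w(\phi),
\]
where $\phi$ ranges over all core-selecting rules.
For any weights, no core-selecting rule meets all the bounds $1-\alpha_j$ and improves on one of them.
\end{corollary}

\begin{proof}
Take $\alpha_j=1/w$ in Theorem~\ref{thm:nash} and apply Lemma~\ref{lem:lower}.
For general weights, the bounds $1-\alpha_j$ sum to $w-1$, which is the minimum allowed by that lemma.
\end{proof}

\section{Raising a Single Bid}\label{sec:single}

A single raise by a bidder with several bids can relax core constraints that do not contain her.
The set $K$ of Section~\ref{sec:classical} then moves with $t$, and its vertices can move very fast.
Their speed is governed by the inverses of $0/1$ matrices.

Let $\chi(n)$ be the largest absolute value of an entry of $A^{-1}$, over all invertible $n\times n$ matrices $A$ with entries in $\{0,1\}$.
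\citet{alon1997anti} proved that
\begin{equation}\label{eq:av}
\chi(n)=n^{(1/2+o(1))n}.
\end{equation}

\begin{lemma}[Lower bound for single raises]\label{lem:single-lower}
For $w\ge4$, every minimum-revenue rule $\phi$ satisfies
\[
\Hi_w(\phi)\ge\chi(w-3),\qquad\Lo_w(\phi)\le1-\chi(w-3).
\]
This holds even if the deviating winner has two bids and all other bidders are single-minded.
\end{lemma}

\begin{proof}
Let $n=w-3$.
After permuting rows and columns, there is an invertible $n\times n$ matrix $A$ with $0/1$ entries such that $\gamma=(A^{-1})_{11}$ has absolute value $\chi(n)$.
Let $S_1,\dots,S_n\subseteq\{1,\dots,n\}$ be the supports of its rows.
Let $B=\{0,1,\dots,n\}$ and $W=B\cup\{j,j'\}$, where the deviating winner $i$ is either $j$ or $j'$.

\emph{The auction.}
Apply Lemma~\ref{lem:realize} with $f_S=|S|$ to the following sets:
\begin{itemize}
\item $S_1$ with speed $1$, and $B\setminus S_1$ with speed $0$;
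\item for $\ell\ge2$, $S_\ell$ with speed $0$, and $B\setminus S_\ell$ with speed $1$;
\item $\{j,j'\}$, $\{j,1\}$ and $\{j'\}\cup(B\setminus\{1\})$, each with speed $1$.
\end{itemize}
Every set containing $i$ has speed $1$, as required.

\emph{The minimum-revenue core.}
Each listed set belongs to one of the partitions
\[
\bigl\{S_\ell,\ B\setminus S_\ell,\ \{j,j'\}\bigr\}\quad(1\le\ell\le n),
\qquad
\bigl\{\{j,1\},\ \{j'\}\cup(B\setminus\{1\})\bigr\}
\]
of $W$.
In each partition the right-hand sides sum to $w+2t$.
Hence $\pi(W)\le w+2t$ on $P(t)$, with equality exactly when all listed constraints are tight.
These equations have the unique solution
\[
(\pi_1,\dots,\pi_n)=\one+tA^{-1}e_1,\qquad\pi(B)=n+1+t,\qquad\pi_j=2+t-\pi_1,\qquad\pi_{j'}=\pi_1 .
\]
At $t=0$ the solution is $\one$, so it is nonnegative for small $t$.
It is then the only point of the minimum-revenue core, and $\phi$ must choose it.

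\emph{Rate.}
We have $\pi_1=1+\gamma t$.
So the price of $i$ has rate $\gamma$ if $i=j$, and rate $1-\gamma$ if $i=j'$.
For either sign of $\gamma$, one of these is at least $\chi(n)$ and the other is at most $1-\chi(n)$.
\end{proof}

\begin{lemma}[Upper bound for single raises]\label{lem:single-upper}
Under $\QUAD$ and $\VN$, the rate of every single raise is at most $1+\sqrt w+w^{3/2}\chi(w)$ in absolute value.
\end{lemma}

The proof is in Appendix~\ref{app:upper}.

\begin{theorem}[Marginal incentives for single raises]\label{thm:single}
Every minimum-revenue rule $\phi$ has $\Hi_w(\phi)$ and $-\Lo_w(\phi)$ at least $w^{(1/2-o(1))w}$.
For $\VN$, both quantities equal $w^{(1/2+o(1))w}$.
Among all core-selecting rules, the smallest value of $\Hi_w$ is $1-1/w$.
\end{theorem}

\begin{proof}
The first two statements follow from Lemmas~\ref{lem:single-lower} and~\ref{lem:single-upper} and \eqref{eq:av}.
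The last follows from Lemma~\ref{lem:lower} and the equal-share rule.
\end{proof}

Prices lie between $0$ and the bids, so rates this large can persist only over very short ranges of bids.
The theorem describes the local sensitivity of the prices, and does not imply a large total gain from deviating.

\section{Conclusion and Future Work}\label{sec:conclusion}

The quadratic and Vickrey-nearest rules can both raise a winner's price faster than her bid, and their worst-case rates grow like $\sqrt w$.
The Nash rule has the smallest possible worst-case rate for uniform raises, and such raises never lower its prices.
Table~\ref{tab:summary} collects the bounds.

\begin{table}[H]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{lll}
\hline
Rule & Uniform raises, $\hi_w$ & Single raises, $\Hi_w$\\
\hline
Best core-selecting rule & $1-1/w$ & $1-1/w$\\
Best bidder-optimal rule & $1-1/w$ & open\\
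Best minimum-revenue rule & $1$ \ (for $w\ge3$) & $w^{(1/2+o(1))w}$\\
Quadratic & $\tfrac12\sqrt{w-1}-O(w^{-1/2})$ & at most $w^{(1/2+o(1))w}$\\
Vickrey-nearest & $\tfrac14(1+\sqrt w)-O(w^{-1/2})$ & $w^{(1/2+o(1))w}$\\
\hline
\end{tabular}
\caption{Largest marginal incentives with $w$ winners.
The middle column also gives the values for single-minded bidders.}
\label{tab:summary}
\end{table}

Two directions remain.
The first is the missing entry of the table.
Theorem~\ref{thm:nash} covers only uniform raises, and we do not know whether any bidder-optimal rule keeps the rate of single raises bounded.

The second concerns equilibrium.
The Nash rule gives up minimum revenue, and with it the smallest total gain from large deviations, in exchange for smaller gains from small ones.
It would be useful to learn how this exchange affects efficiency and revenue when bidders are uncertain about one another's values.

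\appendix
\section{Proof of the Upper Bound for Single Raises}\label{app:upper}

\begin{proof}[Proof of Lemma~\ref{lem:single-upper}]
Write $P(t)=\{\pi:C\pi\le c+t\rho\}$.
Each row of $C$ is either a $0/1$ vector, or a negated unit vector with right-hand side $0$.
The vector $\rho$ has entries in $\{0,1\}$.
By \eqref{eq:vickrey}, each $\Delta_j(t)$ is $1$-Lipschitz in $t$.

\emph{Continuity.}
For a fixed matrix $C$, the nonempty polyhedra $\{\pi:C\pi\le c\}$ depend Lipschitz-continuously on $c$ in the Hausdorff distance \citep{hoffman1952approximate}.
So $P(t)$ is continuous in $t$, and so is the maximum of $\pi(W)$ over $P(t)$.
The minimum-revenue core is obtained by adding one constraint with this maximum as its bound, so it is continuous too.
The point of a continuously varying compact convex set that is closest to a continuously varying point is continuous.
Hence $\pi(t)$ is continuous under both rules.

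\emph{Finitely many formulas.}
Fix $t$ and consider the smallest face of $P(t)$ containing $\pi(t)$.
Under $\VN$ it is contained in the minimum-revenue core, which is itself a face.
Under both rules, therefore, $\pi(t)$ is the point of this face closest to $\Delta(t)$.
As it lies in the relative interior, it is the projection of $\Delta(t)$ onto the affine hull of the face.
That hull has the form $\{\pi:A\pi=c_A+t\rho_A\}$, where $A$ consists of linearly independent rows of $C$.
After changing the signs of the negated unit rows, $A$ has $0/1$ entries.
With $A^+$ the pseudoinverse,
\begin{equation}\label{eq:piece}
\pi(t)=(I-A^+A)\Delta(t)+A^+(c_A+t\rho_A).
\end{equation}
If $A$ has no rows, this reads $\pi(t)=\Delta(t)$.

\emph{Each formula is Lipschitz.}
For fixed $A$, the first term of \eqref{eq:piece} is $\sqrt w$-Lipschitz in $t$, since $I-A^+A$ is an orthogonal projection.
The vector $A^+\rho_A$ is the shortest solution of $Az=\rho_A$.
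Padding a matrix with an identity block shows that $\chi$ is nondecreasing.
So a solution supported on the columns of an invertible maximal square submatrix of $A$ has entries at most $w\chi(w)$ in absolute value.
Thus $\|A^+\rho_A\|\le w^{3/2}\chi(w)$, and \eqref{eq:piece} is $\Lambda$-Lipschitz with $\Lambda=\sqrt w+w^{3/2}\chi(w)$.

\emph{Combining the formulas.}
There are finitely many choices of $A$.
By continuity, near any $t_0$ only formulas that agree with $\pi(t_0)$ at $t_0$ can be in use.
Hence $|\pi_i(t)-\pi_i(t_0)|\le\Lambda|t-t_0|$ for $t$ near $t_0$.
Since $t_0$ is arbitrary, $\pi_i$ is $\Lambda$-Lipschitz.
The price $p_i(t)=b_i+t-\pi_i(t)$ is therefore $(1+\Lambda)$-Lipschitz.
\end{proof}

\end{document}
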